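\documentclass{amsart}
\usepackage{amssymb,amsfonts}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\makeatletter
\let\c@equation\c@thm
\makeatother
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ent}{{\rm ent}}
\newcommand{\gen}[1]{\langle\!\langle #1 \rangle\!\rangle}

\title{Knot quandles and periodic billiard trajectories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A periodic billiard trajectory of a knot in $\R^3$ is an inscribed polygon with critical perimeter. A round circle has $k-1$ families of trajectories of period $k$. We prove that knotting forces exponential growth: for every $k\ge 2$, every smooth nontrivial knot has at least $2^k$ families of locally maximal trajectories of period $k$, and its billiard has topological entropy at least $\log 2$. No genericity is assumed. The same holds for every closed connected oriented submanifold of codimension two whose complement has a nonabelian fundamental group. For the torus knot $T(p,q)$ with $p<q$, the base $2$ can be replaced by $p$. In period two, we show that a nontrivial knot of meridional rank $r$ has at least $r+1$ locally longest chords. In particular it has at least three, which is best possible. All these bounds come from one statement: the maximal trajectories generate the $k$-th power of the quandle of meridians under coordinatewise conjugation.
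\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

In \cite{Bir27}, G.~D.~Birkhoff found periodic orbits of a convex billiard by maximizing the perimeter of an inscribed polygon. His variational problem makes sense for any closed submanifold $K\subset\R^N$. Consider the function
\begin{equation}
\label{perimeter}
L:\,K^k\to\R\ ,\qquad L(y_1,\ldots,y_k)=\sum_{i\in\Z/k}|y_{i+1}-y_i|\ .
\end{equation}
Its critical points are the $k$-periodic billiard trajectories of $K$. For $k=2$ they are the \emph{double normals}, that is, the chords perpendicular to $K$ at both ends. When $K$ is a space curve, the resulting dynamical system is the \emph{wire billiard} of Bialy, Mironov and Tabachnikov \cite{BMT20}.

The problem of bounding the number of periodic trajectories from below has a long history. Double normals were studied by Kuiper \cite{Kui64}, Takens and White \cite{TW71} and Pushkar' \cite{Pus98}. Higher periods were treated by Farber and Tabachnikov \cite{FT02} for convex hypersurfaces and by Duzhin \cite{Duz06} for general submanifolds. All these estimates depend only on the manifold $K$ and ignore the way it is embedded. For a sphere they are linear in $k$. For a closed curve nothing better can hold in general, since the round circle has exactly $k-1$ families of trajectories of period $k$.

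The only estimate known to us that sees the knot type comes from knot contact homology. Ng \cite[Section~5.1]{Ng05} showed that the cord ring of a knot is generated by its locally \emph{shortest} chords. He deduced that there are at least $\binom{m+1}{2}$ of them, where $m$ is the minimal number of generators of the first homology of the double branched cover. This concerns period two only, and it gives nothing for knots of determinant one. It has thus remained unknown whether knotting alone forces more than linear growth of the number of periodic trajectories. The purpose of this paper is to settle that question.

To explain our method, let us recall one way to see the F\'ary--Milnor theorem \cite{Far49, Mil50}. Let $K\subset\R^3$ be a knot with group $\pi$, and fix a generic vertical direction. Each local maximum of the height on $K$ determines a meridian, namely the loop that comes down from infinity along a vertical ray and encircles $K$. These meridians generate $\pi$. Indeed, as a point climbs along $K$, the meridian of the ray above it changes only when the ray crosses a higher point of $K$, and it is then conjugated by the meridian of that point. Hence, if $\pi$ is not cyclic, the height has at least two local maxima. The argument uses only the conjugacy class $Q\subset\pi$ of meridians with the operation of conjugation. This is the image in $\pi$ of the knot quandle of Joyce and Matveev \cite{Joy82, Mat82}.

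We apply the same reasoning to polygons. At each vertex of a trajectory there is a ray pointing away from the polygon along the bisector, so a trajectory determines a $k$-tuple of meridians. As it stands, this cannot be combined with climbing, because moving one vertex turns the rays at its neighbours. We remove this difficulty by writing
\begin{equation}
\label{dual}
L(y)=\max_{|u_1|,\ldots,|u_k|\le 1}\ \sum_{i\in\Z/k}\langle\, y_i\,,\,u_{i-1}-u_i\,\rangle
\end{equation}
and treating the vectors $u_i$ as independent variables. For fixed $u$, the sum in \eqref{dual} is a sum of $k$ unrelated height functions. When one ray crosses $K$, only one meridian changes, and it is conjugated by the corresponding entry of a higher tuple with the same remaining entries.

This suggests calling a subset of $Q^k$ \emph{closed} if it is stable under conjugation in each coordinate separately. Our main technical result (Theorem~\ref{generation}) says that no proper closed subset of $Q^k$ contains the tuples of all locally maximal trajectories. Closed subsets behave like linear subspaces of a tensor power, so it takes exponentially many tuples to generate $Q^k$.

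As a consequence, we obtain the following (Theorem~\ref{main}). Let $\cM_k\subset K^k$ be the set of locally maximal trajectories of period $k$. Then, for every smooth nontrivial knot and every $k\ge2$,
\begin{equation}
\label{intromain}
\#\{\text{connected components of }\cM_k\}\ \ge\ 2^k\ .
\end{equation}
Trajectories are counted here with a marked first vertex and a direction. Forgetting these divides the count by at most $2k$. The trajectories we find are separated from each other by a distance that does not depend on $k$, so the topological entropy of the billiard is at least $\log 2$ (Corollary~\ref{entropy}). In particular, the unknot is the only knot type that carries a billiard of zero entropy. The proof works in every dimension for submanifolds of codimension two with nonabelian group.

The base $2$ in \eqref{intromain} can be raised by using linear representations of $\pi$. If $\pi$ has an irreducible representation of dimension $d$ in which a meridian differs from the identity by an operator of rank one, then $2^k$ can be replaced by $d^k$. For instance, one can take $d=p$ for the torus knot $T(p,q)$ with $p<q$.

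Our bounds are new even in period two. A nontrivial knot of meridional rank $r$ has at least $r+1\ge3$ locally longest chords, and a representation as above forces at least $\binom{d+1}{2}$ of them (Theorem~\ref{diam}). The number three is attained by a trefoil. Every knot type of bridge number $b$ has a representative with at most $b^2$ locally longest chords. So the quadratic bound is sharp up to a factor of two whenever $d=b$. For $k\ge 3$ we do not know how far \eqref{intromain} is from being sharp.

We owe three ideas to earlier work. The induction on length is a counterpart, for longest polygons, of Ng's reduction of cords to shortest chords \cite{Ng05}. Representations with meridians of rank one are the KCH representations of Ng and Cornwell \cite{Ng14, Cor14}. The polynomial argument that produces the number $2^k$ is the one used for line percolation by Balister, Bollob\'as, Lee and Narayanan \cite{BBLN18}. Our proofs use no contact geometry.

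Section~\ref{S_alg} contains the algebra: we define closed subsets of $Q^k$ and bound the size of generating sets. In Section~\ref{S_half} we study the meridians that are visible in a half-space. The generation theorem is proved in Section~\ref{S_gen}. It is applied to periodic trajectories and entropy in Section~\ref{S_ent}, and to chords in Section~\ref{S_diam}. Some open problems are collected in Section~\ref{S_q}.

\section{Closed subsets of quandle powers}
\label{S_alg}

Let $\pi$ be a countable group, and let $Q\subset\pi$ be a conjugacy class that generates $\pi$. A \emph{subquandle} of $Q$ is a subset, possibly empty, that contains $x^{\pm1}x'x^{\mp1}$ whenever it contains $x$ and $x'$. The subquandle $\gen{A}$ generated by $A\subset Q$ consists of the conjugates of elements of $A$ by elements of the subgroup generated by $A$. Thus a nonempty set $A$ generates the group $\pi$ if and only if $\gen{A}=Q$. We write $r$ for the least size of such a set. If $\pi$ is nonabelian, then $|Q|\ge r\ge 2$.

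\begin{defn}
\label{closed}
A subset $\cS\subset Q^k$ is \emph{closed} if, whenever all coordinates but one are fixed, the values of the remaining coordinate that give points of $\cS$ form a subquandle. We call these sets of values the \emph{fibres} of $\cS$. A subset \emph{generates} $Q^k$ if it lies in no proper closed subset.
\end{defn}

Intersections of closed sets are closed. Enlarging one factor at a time, we see that for $\cS$ closed,
\begin{equation}
\label{product}
A_1\times\ldots\times A_k\subset\cS\quad\Longrightarrow\quad \gen{A_1}\times\ldots\times\gen{A_k}\subset\cS\ .
\end{equation}

Let $\rho:\pi\to GL(V)$ be a nontrivial finite-dimensional representation over a field. For $x\in Q$, let $V_x$ be the image of $\rho(x)-1$, and put
\[
V_Q:=\sum_{x\in Q}V_x\ ,\qquad d(\rho):=\dim V_Q\ ,\qquad e(\rho):=\dim V_x\ .
\]
The last number does not depend on $x$. The subspace $V_Q$ is invariant, and $\pi$ acts trivially on $V/V_Q$. Since $\rho(x)^{\pm1}-1$ has image $V_x$, we have
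\begin{equation}
\label{skein}
V_{x^{\pm1}x'x^{\mp1}}=\rho(x)^{\pm1}\,V_{x'}\ \subset\ V_{x'}+V_x\ .
\end{equation}

\begin{prop}
\label{count}
Suppose that $Q^k$ is generated by $n$ elements.
\begin{enumerate}
\item[$(1)$] If $|Q|\ge2$, then $n\ge 2^k$.
\item[$(2)$] For every $\rho$ as above, $n\ge \bigl(d(\rho)/e(\rho)\bigr)^k$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Identify the set $Q$ with a subset of $\R$ in any way. The polynomials in $k$ variables of degree at most one in each variable form a space of dimension $2^k$. If $n<2^k$, some nonzero polynomial $P$ of this kind vanishes on the generators. Each fibre of the zero set of $P$ in $Q^k$ is empty, a single point, or all of $Q$. So the zero set is closed, and $P$ vanishes on $Q^k$. This is impossible, since $P$ is determined by its values on $\{x,x'\}^k$ for any $x\ne x'$.

(2) Let $W\subset V^{\otimes k}$ be the sum of the subspaces $V_{x_1}\otimes\ldots\otimes V_{x_k}$ over the generators. By \eqref{skein}, the set of all $x\in Q^k$ with $V_{x_1}\otimes\ldots\otimes V_{x_k}\subset W$ is closed. Hence it equals $Q^k$, and $W=V_Q^{\otimes k}$. Now compare dimensions.
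\end{proof}

For chords we will need a symmetric version.

\begin{prop}
\label{symcount}
Suppose that $Q^2$ is generated by pairs $(x_j,x_j')$, $1\le j\le n$, together with the reversed pairs $(x_j',x_j)$.
\begin{enumerate}
\item[$(1)$] If $|Q|\ge2$, then $n\ge r+1$.
\item[$(2)$] If $e(\rho)=1$, then $n\ge\binom{d(\rho)+1}{2}$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) If the sets $\{x_j,x'_j\}$ are pairwise disjoint, then every fibre of the generating set has at most one point. The generating set is then closed and different from $Q^2$, which is absurd. So two of these sets meet, and some set $A$ with $|A|\le n-1$ meets all of them. The set $(\gen{A}\times Q)\cup(Q\times\gen{A})$ is closed and contains the generators. Therefore $\gen{A}=Q$, and $r\le n-1$.

(2) By the previous proposition's proof, $V_Q\otimes V_Q$ is spanned by the lines $V_{x_j}\otimes V_{x_j'}$ and $V_{x_j'}\otimes V_{x_j}$. These two lines have the same image in the quotient ${\rm Sym}^2\,V_Q$.
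\end{proof}

Here are two sources of representations with $e(\rho)=1$. In both, $\pi$ is the group of a classical knot and $Q$ is the class of meridians.

\begin{exmp}
\label{reflections}
Suppose that $\pi$ maps onto a Coxeter group of rank $n$ and that meridians go to reflections. The geometric representation then has $e=1$ and $d=n$. Many knots have such a quotient with $n$ equal to the bridge number, see \cite{BBK21}.

Similarly, let $p$ be an odd prime, and suppose that the first homology of the double branched cover with coefficients in $\F_p$ has dimension $g$. Then $\pi$ maps onto $\F_p^g\rtimes\Z/2$, and the meridians go onto the set of point reflections $z\mapsto 2c-z$. Let this reflection act on $\F_p^g\oplus\F_p$ by $(z,t)\mapsto(z-2tc,-t)$. The corresponding line is spanned by $(c,1)$, so $e=1$ and $d=g+1$. For a two-bridge knot this gives $d=2$. For the connected sum of $g$ trefoils it gives $d=g+1$. In both cases $d$ is the bridge number.
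\end{exmp}

\begin{exmp}
\label{torus}
The torus knot $T(p,q)$, $2\le p<q$, has bridge number $p$ and group $\langle\alpha,\beta\mid\alpha^p=\beta^q\rangle$. A meridian is $\alpha^i\beta^j$, where $iq+jp=1$. Representations with $e=1$ and $d=p$ were found by Cornwell \cite{Cor14}. They can be written down with Levelt's companion matrices ({\it cf.} \cite{BH89}), as follows.

Let $X\in GL_p(\C)$ be the companion matrix of $z^p-2^{-i}$. Let $Y$ be the companion matrix of a monic polynomial whose roots are $p$ distinct $q$-th roots of $2^j$. Put
\[
\rho(\alpha)=2^jX^{-q}\ ,\qquad \rho(\beta)=2^iY^p\ .
\]
Since $X^p=2^{-i}$ and $Y^q=2^j$, we get $\rho(\alpha)^p=\rho(\beta)^q=2$ and $\rho(\alpha^i\beta^j)=X^{-1}Y$. The matrices $X$ and $Y$ agree outside the last column and $\rho$ is nontrivial, so $e=1$. The element $\alpha^p$ acts on $V/V_Q$ both as $1$ and as $2$. Hence $V_Q=V$ and $d=p$.
\end{exmp}

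\section{Meridians in a half-space}
\label{S_half}

From now on, $K\subset\R^N$ is a smooth closed connected oriented submanifold of codimension two, and $N\ge3$. Fix a closed ball $B$ with $K$ in its interior, and let $E=\R^N\setminus B$. Since $E$ is simply connected, it can serve as a base point. We put $\pi=\pi_1(\R^N\setminus K,E)$.

Every $y\in K$ is the centre of arbitrarily small open balls $D\subset B$ such that $(D,D\cap K)$ is an unknotted ball pair. We call such balls \emph{standard}. The group $\pi_1(D\setminus K)$ is infinite cyclic, with a generator singled out by the orientations.

A \emph{lasso} is a path that starts in $E$, ends on $K$, and does not meet $K$ earlier. Its \emph{meridian} is the element of $\pi$ obtained by following the path until it enters a standard ball for good, going once around $K$ in that ball, and returning. Changing the final part of a lasso inside a standard ball does not change its meridian. The meridians of all lassos form a conjugacy class $Q$ that generates $\pi$, so Section~\ref{S_alg} applies. The number $r$ is the \emph{meridional rank} of $K$.

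We will use three elementary facts. Removing $K$ from a connected open set leaves it connected. If $U$ is open and simply connected, then $\pi_1(U\setminus K)$ is generated by meridians. Finally, if a space is covered by open sets containing the base point, and if these sets and their pairwise intersections are path-connected, then their fundamental groups generate that of the space \cite[Lemma~1.15]{Hat02}. We refer to the last fact as van Kampen's lemma.

For $v\in\R^N$ and $a\in\R$, put
\[
H(v,a):=\{z\in\R^N:\ \langle z,v\rangle>a\}\ .
\]
Let $Q(v,a)$ be the set of meridians of lassos lying in $H(v,a)\cup E$, and let $\pi(v,a)\subset\pi$ be the image of the fundamental group of $(H(v,a)\cup E)\setminus K$. The value $v=0$ is allowed: $Q(0,a)=Q$ for $a<0$, and $Q(0,a)=\varnothing$ for $a\ge0$.

Let $v\ne 0$. The set $H(v,a)\cap E$ is connected, so $H(v,a)\cup E$ is simply connected, and $Q(v,a)$ generates $\pi(v,a)$. For the same reason, $\pi(v,a)$ is already the image of $\pi_1(H(v,a)\setminus K)$, taken with a base point in $E$.

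For every $v$, the part of a lasso inside $B$ is compact. This gives
\begin{equation}
\label{open}
Q(v,a)=\bigcup_{\delta>0}Q(v,a+\delta)\ .
\end{equation}
It is also clear that $Q(v,a)\subset Q(v',a')$ whenever $H(v,a)\cap B\subset H(v',a')$.

\begin{defn}
\label{Xi}
Let $y\in K$ and $v\ne0$. We denote by $\Xi(y,v)$ the set of meridians of the lassos that end at $y$ and otherwise lie in $H(v,\langle y,v\rangle)\cup E$.
\end{defn}

A ray issuing from $y\in K$ is \emph{clear} if it meets $K$ only at $y$. The directions of clear rays are dense, because $\dim K<N-1$. A clear ray is a lasso when traversed backwards, so it has a meridian.

\begin{lem}
\label{Xilemma}
Let $y\in K$, $v\ne0$ and $a=\langle y,v\rangle$.
\begin{enumerate}
\item[$(1)$] The set $\Xi(y,v)$ contains the meridian of every clear ray from $y$ whose direction $w$ satisfies $\langle w,v\rangle>0$. In particular, it is nonempty.
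\item[$(2)$] For every $\xi\in\Xi(y,v)$, we have $\Xi(y,v)\subset\gen{\{\xi\}\cup Q(v,a)}$.
\item[$(3)$] For every $\varepsilon>0$, we have $\Xi(y,v)\subset Q(v,a-\varepsilon)$.
\item[$(4)$] If $\xi\in\Xi(y,v)$, then $\xi\in\Xi(y',v')$ for all $(y',v')$ sufficiently close to $(y,v)$.
\end{enumerate}
\end{lem}

\begin{proof}
Parts (1) and (3) are immediate. Let $H=H(v,a)$, and let $D$ be a standard ball centred at $y$. The final parts of two lassos as in Definition~\ref{Xi} can be joined inside the connected set $(D\cap H)\setminus K$. Hence their meridians are conjugate by an element of $\pi(v,a)$, which proves (2).

For (4), take a lasso representing $\xi$, and a point $z\ne y$ on it after which it stays in $D$. If $(y',v')$ is close to $(y,v)$, then $y'\in D$, and the part of the lasso up to $z$ lies in $H'\cup E$, where $H'=H(v',\langle y',v'\rangle)$. Continue from $z$ inside $(D\cap H')\setminus K$ to a clear ray from $y'$ into $H'$, and follow that ray to $y'$. The new lasso has the same meridian.
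\end{proof}

The next lemma describes how $Q(v,a)$ grows as the level $a$ drops. We write
\[
\Xi[v,a]:=\bigcup_{y\in K,\ \langle y,v\rangle=a}\Xi(y,v)\ .
\]

\begin{lem}
\label{slab}
For every $v\neq0$ and every $a$, there is $\delta>0$ such that
\[
Q(v,a-\delta)\ \subset\ \gen{\,Q(v,a)\cup\Xi[v,a]\,}\ .
\]
\end{lem}

\begin{proof}
Put $H=H(v,a)$ and $A=Q(v,a)\cup\Xi[v,a]$. For each $y\in\partial H$, choose an open ball $D_y$ centred at $y$. If $y\in K$ we take a standard ball, and otherwise the ball of radius ${\rm dist}(y,K)$. The open set $W=H\cup\bigcup_yD_y$ contains $H(v,a-\delta)$ for some $\delta>0$, since the radii are bounded below outside a compact set. Fix a base point in $H\cap E$.

The intersection of two of our balls is convex and symmetric about $\partial H$, so it is empty or meets $H$. Therefore van Kampen's lemma applies to the cover of $W\setminus K$ by the sets $(H\cup D_y)\setminus K$. The group of each of these sets is generated by $\pi_1(H\setminus K)$ and, if $y\in K$, by one loop representing an element of $\Xi(y,v)$. It follows that the image $G$ of $\pi_1(W\setminus K)$ in $\pi$ lies in the subgroup generated by $A$. Note that $\pi(v,a-\delta)\subset G$.

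Now take a lasso in $H(v,a-\delta)\cup E$ ending at $z\in K$. After conjugating its meridian by an element of $\pi(v,a-\delta)$, we may assume that it starts at the base point and lies in $W$. The point $z$ belongs to $H$ or to a standard ball $D_y$. In either case there is a second lasso in $W$, from the base point to $z$, whose meridian is in $A$. The two meridians are conjugate by an element of $G$.
\end{proof}

We also need two generating sets for $\pi$. The first is a form of Wirtinger's theorem.

\begin{lem}
\label{rays}
The meridians of clear rays generate $\pi$.
\end{lem}

\begin{proof}
Let $A$ be the subquandle that they generate, and fix $v\ne0$. We have $Q(v,a)=\varnothing$ for $a\gg0$ and $Q(v,a)=Q$ for $a\ll0$. So, if $A\ne Q$, the set of all $a$ with $Q(v,a)\subset A$ has a finite infimum. By \eqref{open}, the inclusion holds at the infimum $a$ itself. Lemma~\ref{Xilemma}(1),(2) gives $\Xi[v,a]\subset A$, and Lemma~\ref{slab} then contradicts the choice of $a$.
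\end{proof}

\begin{lem}
\label{pencil}
Let $y\in\R^N$, and let $w$ be a unit vector. The union of the sets $Q(\eta,\langle y,\eta\rangle)$, over all $\eta$ with $\langle\eta,w\rangle<0$, generates $\pi$.
\end{lem}

\begin{proof}
The half-spaces $H(\eta,\langle y,\eta\rangle)$ cover the complement of the ray $y+\R_{\ge0}w$. Since $N\ge3$, every loop can be pushed off this ray. The intersection of two such half-spaces is convex and, if nonempty, unbounded, so its union with $E$ is connected. Now apply van Kampen's lemma to the sets $(H(\eta,\langle y,\eta\rangle)\cup E)\setminus K$.
\end{proof}

\section{The generation theorem}
\label{S_gen}

Fix $k\ge2$. All indices are taken modulo $k$. Let $\cB$ be the closed unit ball of $\R^N$. For $u\in\cB^k$ and $y\in K^k$, put
\[
v_i=v_i(u):=u_{i-1}-u_i\ ,\qquad
h(y,u):=\sum_i\langle y_{i+1}-y_i,\,u_i\rangle=\sum_i\langle y_i,v_i\rangle\ .
\]
Then $L(y)=\max_u h(y,u)$. If consecutive vertices of $y$ are distinct, the maximum is attained only at the point $u(y)$ given by $u_i(y)=(y_{i+1}-y_i)/|y_{i+1}-y_i|$.

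\begin{defn}
\label{traj}
A polygon $y\in K^k$ is a \emph{$k$-periodic trajectory} if its consecutive vertices are distinct and each vector $v_i=v_i(u(y))$ is nonzero and normal to $K$ at $y_i$. It is \emph{maximal} if, in addition, it is a local maximum of $L$, not necessarily strict. We denote the set of maximal trajectories by $\cM_k$, and for $y\in\cM_k$ we put
\[
\Xi(y):=\Xi(y_1,v_1)\times\ldots\times\Xi(y_k,v_k)\ \subset\ Q^k\ .
\]
\end{defn}

Normality of $v_i$ is the usual law of reflection, and it says that $y$ is a critical point of $L$. The condition $v_i\ne0$ says that the polygon really turns at $y_i$. A function on $K^k$ has at most countably many locally maximal values. Hence $L$ is constant on each connected component of $\cM_k$.

\begin{lem}
\label{locmax}
Let $(y,u)$ be a local maximum of $h$ on $K^k\times\cB^k$ with all $v_i(u)\ne0$. Then $y\in\cM_k$ and $u=u(y)$.
\end{lem}

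\begin{proof}
Suppose that $y_i=y_{i+1}$. Then $h(y,\,\cdot\,)$ does not depend on $u_i$, so we still have a local maximum after replacing $u_i$ by any nearby $u_i'\in\cB$. Differentiating in $y_i$, we find that $u_{i-1}-u_i'$ is normal to $K$ at $y_i$ for all such $u_i'$. This is impossible, since $\dim K\ge1$.

So consecutive vertices are distinct. A local maximum of a linear function on a convex set is a global one, whence $u=u(y)$. For $y'$ near $y$, the point $u(y')$ is near $u$, and therefore $L(y')=h(y',u(y'))\le h(y,u)=L(y)$.
\end{proof}

We now attach a number to each proper closed subset $\cS\subset Q^k$. We say that $\cS$ is \emph{full above $c$} if
\[
Q(v_1(u),a_1)\times\ldots\times Q(v_k(u),a_k)\subset\cS
\]
for all $u\in\cB^k$ and all $a_1,\ldots,a_k$ with $\sum a_i\ge c$. This holds for large $c$, because one of the factors is then empty. It fails for $c<0$, as we see by taking $u=0$ and $a_i=c/k$. Let $c(\cS)\in[0,\infty)$ be the infimum of the numbers $c$ for which it holds. By \eqref{open}, $\cS$ is full above $c(\cS)$.

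\begin{lem}
\label{mixed}
Let $u\in\cB^k$ and $I=\{i:\ v_i\ne0\}$. Let $a_i$, $i\in I$, be numbers with $\sum_{i\in I}a_i\ge c(\cS)$. Suppose that $x\in Q^k$ satisfies $x_i\in Q(v_i,a_i)\cup\Xi[v_i,a_i]$ for all $i\in I$, and $x_j\in Q(v_j,a_j)$ for at least one $j\in I$. Then $x\in\cS$.
\end{lem}

\begin{proof}
By \eqref{open}, $x_j\in Q(v_j,a_j+k\varepsilon)$ for some $\varepsilon>0$. For the other $i\in I$ we have $x_i\in Q(v_i,a_i-\varepsilon)$, by Lemma~\ref{Xilemma}(3). For $i\notin I$ we have $x_i\in Q=Q(0,-\varepsilon)$. The sum of these levels exceeds $c(\cS)$.
\end{proof}

\begin{thm}
\label{generation}
Let $\cS\subset Q^k$ be a proper closed subset.
\begin{enumerate}
\item[$(1)$] If $y\in\cM_k$ and $L(y)\ge c(\cS)$, then $\Xi(y)$ is either contained in $\cS$ or disjoint from $\cS$.
\item[$(2)$] There is a connected component $Z$ of $\cM_k$ on which $L=c(\cS)$, such that $\Xi(y)\cap\cS=\varnothing$ for all $y\in Z$.
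\end{enumerate}
In particular, if we choose one point $y$ in each component of $\cM_k$ and one element in each of the corresponding sets $\Xi(y)$, then the chosen elements generate $Q^k$.
\end{thm}

\begin{proof}
Write $c=c(\cS)$.

(1) Put $a_i=\langle y_i,v_i\rangle$, so that $\sum a_i=L(y)\ge c$. Suppose that $\xi\in\Xi(y)\cap\cS$. Together with Lemma~\ref{mixed}, this shows that $\cS$ contains the product of the sets $\{\xi_i\}\cup Q(v_i,a_i)$. By \eqref{product} and Lemma~\ref{Xilemma}(2), it contains $\Xi(y)$.

(2) We divide the proof into four steps.

\smallskip
\emph{Step 1: passing to the critical level.} For each $n\ge1$ there are $u^n\in\cB^k$ and numbers $a^n_i$ with $\sum_i a_i^n\ge c-1/n$ such that $\prod_i Q(v_i(u^n),a_i^n)\not\subset\cS$. The factors are nonempty, so the $a_i^n$ are bounded above, and hence also below. Passing to a subsequence, we may assume that $u^n\to u$ and $a_i^n\to a_i$. Then $\sum a_i\ge c$.

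Put $v_i=v_i(u)$ and $I=\{i:\ v_i\ne0\}$. For any $\delta>0$ and large $n$, we have $H(v_i(u^n),a_i^n)\cap B\subset H(v_i,a_i-\delta)$. Therefore
\begin{equation}
\label{notin}
\prod_iQ(v_i,a_i-\delta)\not\subset\cS\qquad\text{for all }\delta>0\ .
\end{equation}
In particular, all these factors are nonempty, which forces $a_i\le0$ for $i\notin I$. Thus $\sum_{i\in I}a_i\ge c$.

By \eqref{notin}, Lemma~\ref{slab} and \eqref{product}, there is a tuple $x\notin\cS$ with $x_i\in Q(v_i,a_i)\cup\Xi[v_i,a_i]$ for all $i\in I$. By Lemma~\ref{mixed}, none of these $x_i$ lies in $Q(v_i,a_i)$. So there are points $y_i\in K$ such that
\[
\langle y_i,v_i\rangle=a_i\quad\text{and}\quad x_i\in\Xi(y_i,v_i)\qquad(i\in I)\ .
\]

\smallskip
\emph{Step 2: the set $I$ is nonempty.} Otherwise $c\le0$, so $c=0$. Let $\xi$ be the meridian of a clear ray from a point $z\in K$ in a unit direction $w$. For $\eta\in\cB$ with $\langle\eta,w\rangle<0$, consider $u'=(\eta,0,\ldots,0)$. It has $v'_1=-\eta$ and $v'_2=\eta$, and the other $v_i'$ vanish. By Lemma~\ref{Xilemma}(1), $\xi\in\Xi(z,-\eta)$. Applying Lemma~\ref{mixed} to $u'$ with the levels $-\langle z,\eta\rangle$ and $\langle z,\eta\rangle$, we get
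\[
\{\xi\}\times Q(\eta,\langle z,\eta\rangle)\times Q^{k-2}\subset\cS\ .
\]
Letting $\eta$ vary and using Lemma~\ref{pencil}, we obtain $\{\xi\}\times Q^{k-1}\subset\cS$. Letting $\xi$ vary and using Lemma~\ref{rays}, we obtain $\cS=Q^k$, a contradiction.

\smallskip
\emph{Step 3: the set $I$ contains every index.} Otherwise there is $i\in I$ with $i+1\notin I$. Write $u_i=\lambda w$ with $|w|=1$ and $0\le\lambda\le1$. Take any $\eta$ with $\langle\eta,w\rangle<0$, and define $u'$ by replacing $u_i$ with $u_i+\tau\eta$. For small $\tau>0$ we have $u'\in\cB^k$. The only vectors that change are
\[
v_i'=v_i-\tau\eta\ne0\qquad\text{and}\qquad v'_{i+1}=\tau\eta\ ,
\]
and $x_i\in\Xi(y_i,v_i')$ by Lemma~\ref{Xilemma}(4). Put $a_i'=\langle y_i,v_i'\rangle$ and $a'_{i+1}=\tau\langle y_i,\eta\rangle$, and keep the other levels. Since $a_i'+a'_{i+1}=a_i$, the sum of the levels is unchanged.

Lemma~\ref{mixed}, applied to $u'$, now shows that we get an element of $\cS$ whenever we replace the entry $x_{i+1}$ of $x$ by an element of
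\[
Q(v'_{i+1},a'_{i+1})=Q(\eta,\langle y_i,\eta\rangle)\ .
\]
This holds for every $\eta$ with $\langle\eta,w\rangle<0$. By Lemma~\ref{pencil}, the corresponding fibre of $\cS$ is all of $Q$. Hence $x\in\cS$, a contradiction.

\smallskip
\emph{Step 4: conclusion.} We now have a point $(y,u)\in K^k\times\cB^k$ with $h(y,u)=\sum a_i\ge c$. Let $(y',u')$ be sufficiently close to it, and put $v_i'=v_i(u')$. By Lemma~\ref{Xilemma}(3),(4),
\[
x_i\in Q(v_i',\,\langle y_i',v_i'\rangle-\varepsilon)\qquad\text{for all $i$ and all }\varepsilon>0\ .
\]
If $h(y',u')>c$, this would give $x\in\cS$. So $h\le c$ near $(y,u)$. Thus $h(y,u)=c$, and $(y,u)$ is a local maximum of $h$. By Lemma~\ref{locmax}, $y\in\cM_k$, $L(y)=c$ and $x\in\Xi(y)$.

Let $Z$ be the component of $y$. The dichotomy of part (1) holds at every point of $Z$. By Lemma~\ref{Xilemma}(4), the sets $\Xi(\,\cdot\,)$ at nearby points intersect, so the alternative that occurs is locally constant on $Z$. At $y$ it is the second one, because $x\notin\cS$.
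\end{proof}

\section{Periodic trajectories and entropy}
\label{S_ent}

For a trajectory $y$, let $\nu_i=v_i/|v_i|$ be the unit normal along which the reflection at $y_i$ takes place. We can now prove our main result.

\begin{thm}
\label{main}
Let $K\subset\R^N$ be a smooth closed connected oriented submanifold of codimension two such that $\pi=\pi_1(\R^N\setminus K)$ is nonabelian. Let $\lambda=2$, or let $\lambda=d(\rho)/e(\rho)$ for a nontrivial representation $\rho$ of $\pi$. There is $\varepsilon>0$ such that, for every $k\ge2$, one can find at least $\lambda^k$ maximal $k$-periodic trajectories with the following properties:
\begin{enumerate}
\item[$(1)$] they lie in pairwise different connected components of $\cM_k$;
\item[$(2)$] any two of them satisfy $|y_i-y_i'|+|\nu_i-\nu_i'|\ge\varepsilon$ for some $i$.
\end{enumerate}
\end{thm}

By Dehn's lemma, the hypothesis on $\pi$ holds for every nontrivial knot in $\R^3$.

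\begin{proof}
We construct closed sets $\varnothing=\cS_0\subset\cS_1\subset\ldots$ as follows. If $\cS_{j-1}\ne Q^k$, let $Z_j$ be the component provided by Theorem~\ref{generation}(2). Choose $y^j\in Z_j$ and $\xi^j\in\Xi(y^j)$, and let $\cS_j$ be the smallest closed set containing $\cS_{j-1}$ and $\xi^j$. The process can stop only when $\xi^1,\ldots,\xi^j$ generate $Q^k$. By Proposition~\ref{count}, it runs for at least $\lambda^k$ steps.

We claim that $\Xi(y^j)\subset\cS_j$. This is clear if $\cS_j=Q^k$. Otherwise $c(\cS_j)\le c(\cS_{j-1})=L(y^j)$, and Theorem~\ref{generation}(1) applies. On the other hand, if $l>j$, then $\Xi(y)$ is disjoint from $\cS_j$ for all $y\in Z_l$. It follows that the components $Z_j$ are different and that the sets $\Xi(y^j)$ are pairwise disjoint.

By Lemma~\ref{Xilemma}(1),(4), the sets $\{(y,\nu):\ \xi\in\Xi(y,\nu)\}$, for $\xi\in Q$, form an open cover of the compact space $K\times S^{N-1}$. Let $\varepsilon$ be a Lebesgue number of this cover. It does not depend on $k$. If two trajectories violate (2), then $\Xi(y_i,\nu_i)$ meets $\Xi(y_i',\nu_i')$ for every $i$, so $\Xi(y)$ meets $\Xi(y')$. This does not happen for the trajectories $y^j$.
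\end{proof}

For a general $K$ the law of reflection is multivalued, so we define entropy by means of the shift on trajectories. Record a bi-infinite trajectory as the sequence $(y_i,\nu_i)_{i\in\Z}$, and let $\Omega$ be the closure of the set of these sequences in $(K\times S^{N-1})^{\Z}$. We denote by $\ent(K)$ the topological entropy of the shift on $\Omega$.

\begin{cor}
\label{entropy}
In the situation of Theorem~\ref{main}, $\ent(K)\ge\log\lambda$. In particular:
\begin{enumerate}
\item[$(1)$] every nontrivial knot in $\R^3$ has $\ent(K)\ge\log2$;
\item[$(2)$] every curve of knot type $T(p,q)$, $2\le p<q$, has $\ent(K)\ge\log p$;
\item[$(3)$] a knot in $\R^3$ is trivial if and only if it is isotopic to a curve of zero entropy.
\end{enumerate}
\end{cor}

\begin{proof}
The periodic sequences given by Theorem~\ref{main} are $\lambda^k$ points of $\Omega$ that are separated by a fixed distance within $k$ steps. This proves the inequality and (1). Part (2) follows from Example~\ref{torus}. The trajectories of a round circle are the orbits of rotations, with radial $\nu_i$. So the circle has zero entropy, which gives (3).
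\end{proof}

At a nearly grazing reflection, the normal $\nu_i$ depends on the vertices in an unstable way. One may therefore wonder whether the entropy is an artefact of recording the normals. For a generic knot it is not.

\begin{prop}
\label{vertices}
Let $K\subset\R^3$ be a nontrivial knot with nowhere vanishing curvature, and suppose that no tangent line meets $K$ at two further points. Then Theorem~\ref{main} holds with $|y_i-y_i'|\ge\varepsilon$ in {\rm(2)}. Hence the bound of Corollary~\ref{entropy} also holds for the shift on sequences of vertices.
\end{prop}

\begin{proof}
It suffices to find $\varepsilon>0$ with the following property. If two maximal trajectories, of any period, have $\varepsilon$-close triples $(y_{i-1},y_i,y_{i+1})$ and $(y'_{i-1},y'_i,y'_{i+1})$, then $\Xi(y_i,\nu_i)$ meets $\Xi(y_i',\nu_i')$.

Suppose that there is no such $\varepsilon$, and take a sequence of counterexamples in which the distance tends to zero. We may assume that both triples converge to $(z_-,z,z_+)$, and that the two normals converge to $\nu$ and $\nu'$. If $\nu'\ne-\nu$, some clear ray from $z$ makes an acute angle with both, and Lemma~\ref{Xilemma}(1),(4) gives a contradiction. It remains to exclude $\nu'=-\nu$.

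Parametrize $K$ by arclength as $\gamma(s)$. Let $\theta$ be the common angle that the two edges at $y_i$ make with $\gamma'$, and let $\ell_-$ and $\ell_+$ be their lengths. We have $0<|v_i|\le2\sin\theta$. The second derivative of $L$ in the variable $y_i$ is nonpositive:
\begin{equation}
\label{second}
\Bigl(\frac1{\ell_-}+\frac1{\ell_+}\Bigr)\sin^2\theta+|v_i|\,\langle\gamma'',\nu_i\rangle\ \le\ 0\ .
\end{equation}

Suppose first that $z_-=z$ or $z_+=z$. Then one of the lengths, call it $\ell$, tends to zero. The ratio $\sin\theta/\ell$ tends to $\kappa/2$, where $\kappa>0$ is the curvature at $z$. By \eqref{second}, $\langle\gamma'',\nu_i\rangle\le-\sin\theta/(2\ell)$. In the limit, both $\nu$ and $\nu'$ have negative inner product with $\gamma''$, so they are not opposite.

Suppose now that $z_\pm\ne z$. Then the vectors $v_i$ and $v_i'$ have a common limit. If it is nonzero, then $\nu=\nu'$. If it is zero, then \eqref{second} forces $\sin\theta\to0$. In that case $z_-$ and $z_+$ lie on the tangent line at $z$, on opposite sides of $z$, contrary to our hypothesis.
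\end{proof}

\section{Locally longest chords}
\label{S_diam}

The points of $\cM_2$ are the local maxima of the distance on $K\times K$. We denote by $D(K)$ the number of connected components of the quotient of $\cM_2$ by the exchange of the two ends. If $K$ has finitely many locally longest chords, $D(K)$ is their number.

\begin{thm}
\label{diam}
Let $K$ be as in Theorem~\ref{main}, with meridional rank $r$. Then
\[
D(K)\ \ge\ r+1\ \ge\ 3\ .
\]
If $\pi$ has a representation with $e(\rho)=1$ and $d(\rho)=d$, then $D(K)\ge\binom{d+1}{2}$.
\end{thm}

\begin{proof}
We may assume that $D(K)$ is finite. In each component of the quotient choose a chord $y=(y_1,y_2)$, and choose $(x,x')\in\Xi(y)$. Exchanging the ends exchanges $v_1$ and $v_2$, so $(x',x)\in\Xi(y_2,y_1)$. The chosen chords and their reverses meet every component of $\cM_2$. By Theorem~\ref{generation}, these pairs generate $Q^2$, and Proposition~\ref{symcount} applies.
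\end{proof}

\begin{rem}
Let $K\subset\R^3$ be a knot whose double normals are nondegenerate, and let $n_j$ be the number of those of Morse index $j$. The unordered pairs of points of $K$ form a M\"obius band, and the distance attains its minimum along the boundary. Hence $n_0-n_1+n_2=0$, and the total number of double normals is $2n_0+2n_2\ge2D(K)$. Thus a nontrivial knot has at least $2r+2\ge 6$ double normals, and $T(p,q)$ has at least $p(p+1)$. An ellipse has two.
\end{rem}

We now show that these bounds are close to optimal.

\begin{exmp}
\label{trefoil}
For $\varepsilon>0$, the curve
\[
s\ \mapsto\ (e^{is}+2e^{-2is},\ \varepsilon\sin3s)\ \in\ \C\times\R
\]
is a trefoil. Write the ends of a chord as $\theta\pm\phi$ with $0<\phi<\pi$, and put $t=\cos\phi$. Unordered chords correspond to pairs $(\theta,t)$ modulo $(\theta,t)\sim(\theta+\pi,-t)$. For $\varepsilon=0$ the squared length is
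\[
F=4(1-t^2)(1+16t^2-8t\cos3\theta)\ .
\]
At a critical point, $t\sin3\theta=0$. If $t=0$, then $\cos3\theta=0$, and we have a nondegenerate saddle. If $t>0$ and $\cos3\theta=1$, then $\partial_\theta^2F>0$. If $t>0$ and $\cos3\theta=-1$, then $F=4(1-t^2)(1+4t)^2$. This function of $t$ has a single critical point in $(0,1)$, and it gives a nondegenerate maximum of $F$.

The plane curve is immersed, so there are no critical chords near the diagonal, uniformly in small $\varepsilon$. Therefore $D=3$ for small $\varepsilon>0$, and the first bound of Theorem~\ref{diam} is attained.
\end{exmp}

\begin{prop}
\label{upper}
Every knot type of bridge number $b$ has a smooth representative with $D\le b^2$.
\end{prop}

\begin{proof}
Choose a representative $(w(s),z(s))\in\R^2\times\R$ such that $z$ is a Morse function with $b$ maxima, $b$ minima and distinct critical values. The isotopic curve $(\varepsilon w,z)$ has squared distance
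\[
F_\varepsilon(s,t)=(z(s)-z(t))^2+\varepsilon^2|w(s)-w(t)|^2\ .
\]
We first show that, for small $\varepsilon$, it has no local maxima in a fixed neighbourhood of the set $\{z(s)=z(t)\}$. At a point of this set with $z'(s)\ne0$ we have $\partial_s^2F_0>0$, and this persists nearby for small $\varepsilon$. The case $z'(t)\ne 0$ is symmetric.

The remaining points are $(s_0,s_0)$ with $z'(s_0)=0$. Near such a point, write $z(s)-z(t)=(s-t)\zeta$ and $w(s)-w(t)=(s-t)\omega$ with $\zeta$ and $\omega$ smooth, and put $\partial=\partial_s+\partial_t$. Then
\[
\partial^2F_\varepsilon=(s-t)^2\bigl(2(\partial\zeta)^2+2\zeta\,\partial^2\zeta+\varepsilon^2\partial^2|\omega|^2\bigr)\ .
\]
At $(s_0,s_0)$ we have $\zeta=0$ and $\partial\zeta=z''(s_0)\ne0$. So $\partial^2F_\varepsilon>0$ at the nearby points off the diagonal. Points of the diagonal are not local maxima.

Outside this neighbourhood, the critical points of $F_0$ are nondegenerate. At a local maximum, the higher end is a local maximum of $z$ and the lower end is a local minimum. There are at most $b^2$ such chords, and the same is true for $F_\varepsilon$ when $\varepsilon$ is small.
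\end{proof}

Combining Theorem~\ref{diam}, Proposition~\ref{upper} and Examples~\ref{reflections} and \ref{torus}, we obtain

\begin{cor}
Consider a torus knot, a two-bridge knot, a connected sum of trefoils, or a knot with a Coxeter quotient whose rank is the bridge number. If $b$ is its bridge number, then the least value of $D$ over all smooth representatives lies between $\binom{b+1}{2}$ and $b^2$.
\end{cor}

\section{Further questions}
\label{S_q}

Our results leave several natural problems open.

\vspace{1ex}

{\bf 1.} {\it Bridge number.} For a general knot, our lower bound for $D(K)$ is linear in the meridional rank, while the upper bound is quadratic in the bridge number. Is $D(K)\ge\binom{b+1}{2}$ for every knot of bridge number $b$? Is $\ent(K)\ge\log b$? Our method gives these inequalities only when a suitable linear representation is available.

\vspace{1ex}

{\bf 2.} {\it Minimal entropy.} The infimum of $\ent(K)$ over an isotopy class is a knot invariant. By Corollary~\ref{entropy}, it vanishes for the unknot and takes no values in the interval $(0,\log2)$. We do not know its value for any nontrivial knot, not even for the trefoil.

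\vspace{1ex}

{\bf 3.} {\it Higher homotopy.} In dimensions $N\ge5$ there are knotted spheres of codimension two whose group is infinite cyclic. The quandle $Q$ is then a single point, and Theorem~\ref{generation} says only that $\cM_k$ is nonempty. Do such knots also have exponentially many periodic trajectories? One would expect the higher Alexander modules to detect trajectories that are not local maxima.

\end{document}
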